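\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{re}

\title{An elementary proof of the mixed type majorization bounds\\
for Ritz values of self-adjoint matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

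\begin{document}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the two mixed type submajorization bounds for Ritz values
that were conjectured by Zhu and Knyazev and established by Massey, Stojanoff and Z\'arate.
For suitable bases of the two subspaces, both bounds are read off from the diagonal of a
single matrix identity. The argument is self-contained, apart from the singular value
decomposition, the spectral theorem and Weyl's monotonicity principle.
\end{abstract}

\section{Introduction}

How far the Ritz values of a self-adjoint matrix move when the trial subspace is changed is a
basic question in the analysis of the Rayleigh--Ritz method \cite{KA,MSZ,MSZ2,ZAK,ZK}.
Let $A$ be a self-adjoint $d\times d$ matrix, and let $X,Y$ be $d\times k$ isometries with
ranges $\cX,\cY$. The Ritz values are the eigenvalues of $\rho(X)=X^*AX$ and $\rho(Y)=Y^*AY$,
and the quantity to be estimated is the vector
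\[
|\la(\rho(X))-\la(\rho(Y))|\in\R^k .
\]
An estimate is said to be of \emph{mixed type} when it involves both the principal angles
between $\cX$ and $\cY$ and the residuals $R_X=AX-X\rho(X)$ and $R_Y=AY-Y\rho(Y)$.

For $k=1$, sharp bounds of this type are due to Zhu, Argentati and Knyazev \cite{ZAK}.
Zhu and Knyazev formulated their extension to arbitrary $k$ as a pair of submajorization
relations \cite[Conjecture 2.1]{ZK}, and proved several weaker versions.
The conjecture was settled by Massey, Stojanoff and Z\'arate \cite{MSZ}. Their proof, the only
one we know of, reduces the first relation to an inequality for generalized commutators, which
is obtained from a chain of singular value inequalities for products, sums and real parts of
matrices. The second relation is then deduced with the help of a lemma from \cite{ZK}.

In this note we prove both relations, with no additional hypothesis, by a more direct route.
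We choose the bases so that $X^*Y$ is positive definite and $\rho(X)-\rho(Y)$ is diagonal.
Each diagonal entry of $\rho(X)-\rho(Y)$ then satisfies a scalar equation, which we solve
by division. It remains to add up the resulting estimates and to apply Lidskii's inequality.
The latter is a special case of the theorem, so some form of it enters every proof.

The note has three further sections. Section \ref{sec:prelim} fixes the notation and states
Lidskii's inequality. Section \ref{sec:main} contains the proof of the bounds, followed by
some consequences and a comparison with earlier work. The Appendix (Section \ref{sec:app})
gives complete proofs, a few lines each, of the two auxiliary facts that are used.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation and terminology.}
We write $\cM_{d,k}(\C)$ for the complex $d\times k$ matrices, $\cM_k(\C)$ for the square ones,
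$\cH(k)$ for the self-adjoint ones, and $\I_k=\{1,\dots,k\}$.
The vector $\la(C)\in\R^k$ lists the eigenvalues of $C\in\cH(k)$. For $d\ge k$, the vector
$s(M)\in\R^k$ lists the singular values of $M\in\cM_{d,k}(\C)$. Both lists include
multiplicities and are non-increasing. A \emph{contraction} is a matrix with $s_1(M)\le 1$.
The diagonal matrix with diagonal $h$ is $D_h$, and $P_{\mathcal Z}$ is the orthogonal
projection onto a subspace $\mathcal Z$. Products, quotients and functions of vectors are
taken entry by entry.

\begin{definition}
For $x,y\in\R^k$, the \emph{submajorization} relation $x\prec_w y$ means that, for each
$j\in\I_k$, the sum of the $j$ largest entries of $x$ does not exceed the sum of the $j$
largest entries of $y$.
\end{definition}

We use the following classical form of Lidskii's inequality (see \cite[Section III.4]{Bhatia}).
A proof is included in the Appendix.

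\begin{theorem}\label{thm:lidskii}
If $C,D\in\cH(k)$, then $|\la(C)-\la(D)|\prec_w s(C-D)$.
\end{theorem}

\noindent\textbf{Principal angles between subspaces.}
Let $X,Y\in\cM_{d,k}(\C)$ be isometries with ranges $\cX,\cY$. The principal angles
$\pi/2\ge\Theta_1\ge\dots\ge\Theta_k\ge0$ between $\cX$ and $\cY$ are the angles whose cosines
are the singular values of $X^*Y$. They form the vector $\Theta(\cX,\cY)$. In particular,
$X^*Y$ is invertible exactly when $\Theta_1<\pi/2$.

\section{Main results}\label{sec:main}

\begin{setting}\label{setting}
The following data are fixed in this section.
\begin{enumerate}
\item A matrix $A\in\cH(d)$ and isometries $X,Y\in\cM_{d,k}(\C)$ with ranges $\cX,\cY$.
\item The vector $\Theta=\Theta(\cX,\cY)$, which is assumed to satisfy $\Theta_1<\pi/2$.
\item The matrices $\rho(X)=X^*AX$ and $R_X=AX-X\rho(X)$, and likewise $\rho(Y)$ and $R_Y$.
Note that $X^*R_X=Y^*R_Y=0$.
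\end{enumerate}
\end{setting}

\subsection{The mixed type bounds}

Our only other tool is an estimate for sums of diagonal entries.

\begin{lemma}\label{lem:diag}
Let $L\in\cM_k(\C)$ and $M,N\in\cM_{d,k}(\C)$, where $d\ge k$. For every $j\in\I_k$,
\begin{equation}\label{eq:diag}
\sum_{i=1}^j |L_{ii}|\,|(M^*N)_{ii}|\ \le\ \sum_{i=1}^j s_i(L)\,s_i(M)\,s_i(N).
\end{equation}
\end{lemma}

\begin{proof}
This is a rank count; see Section \ref{sec:app}.
\end{proof}

The next statement is \cite[Conjecture 2.1]{ZK}, the main theorem of \cite{MSZ}.

\begin{theorem}\label{thm:main}
In Setting \ref{setting},
\begin{align}
|\la(\rho(X))-\la(\rho(Y))|&\prec_w \frac{s(P_\cY R_X)+s(P_\cX R_Y)}{\cos\Theta}\,,
\label{eq:cos}\\[2pt]
|\la(\rho(X))-\la(\rho(Y))|&\prec_w
\big[\,s(P_{\cX+\cY}R_X)+s(P_{\cX+\cY}R_Y)\,\big]\tan\Theta .
\label{eq:tan}
\end{align}
\end{theorem}

\begin{proof}
\emph{Choice of bases.}
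Replacing $X$ by $XU$, with $U$ unitary, changes $\rho(X)$ into $U^*\rho(X)U$ and $R_X$ into
$R_XU$. This has no effect on the statement, and the same is true for $Y$.
By the singular value decomposition of $X^*Y$, we may therefore assume that $X^*Y$ is positive
definite. Multiplying $X$ and $Y$ by one and the same unitary preserves this property, and
allows us to diagonalize $\rho(X)-\rho(Y)$. So we assume that
\[
T:=X^*Y=Y^*X>0,\qquad \rho(X)-\rho(Y)=D_h,\qquad |h_1|\ge\dots\ge|h_k| .
\]
By Theorem \ref{thm:lidskii}, it suffices to prove \eqref{eq:cos} and \eqref{eq:tan} with
$|h|=s(D_h)$ on the left.

\smallskip
\emph{The diagonal.}
By the definition of the residuals,
\begin{equation}\label{eq:identity}
X^*R_Y-Y^*R_X=T\,D_h+(X^*AY-Y^*AX).
\end{equation}
The matrix in parentheses is skew-adjoint, so its diagonal is purely imaginary.
Hence the $i$-th diagonal entry of \eqref{eq:identity} has real part $T_{ii}\,h_i$.
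Also $T_{ii}\,(T^{-1})_{ii}\ge1$, by the Cauchy--Schwarz inequality for the $i$-th columns of
$T^{1/2}$ and $T^{-1/2}$. Therefore
\begin{equation}\label{eq:scalar}
|h_i|\ \le\ (T^{-1})_{ii}\,|(Y^*R_X)_{ii}|+(T^{-1})_{ii}\,|(X^*R_Y)_{ii}|
\qquad\text{for } i\in\I_k .
\end{equation}

\smallskip
\emph{Summation.}
Add \eqref{eq:scalar} over $i\le j$, and apply Lemma \ref{lem:diag} to each of the two sums
with $L=T^{-1}$, so that $s(L)=1/\cos\Theta$. For $M^*N$ we take the factorizations
\[
\begin{array}{lll}
Y^*R_X=Y^*(P_\cY R_X), & X^*R_Y=X^*(P_\cX R_Y) & \text{for \eqref{eq:cos}},\\[4pt]
Y^*R_X=(Y-XT)^*(P_{\cX+\cY}R_X),\quad & X^*R_Y=(X-YT)^*(P_{\cX+\cY}R_Y)\quad
& \text{for \eqref{eq:tan}}.
\end{array}
\]
Those in the second row hold because $X^*R_X=Y^*R_Y=0$ and the columns of $Y-XT$ and $X-YT$
lie in $\cX+\cY$. In the first row $M^*M=I$, so $s(M)=(1,\dots,1)$. In the second row
$M^*M=I-T^2$, so $s(M)=\sin\Theta$. In each case the lemma bounds $|h_1|+\dots+|h_j|$ by the sum
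of the first $j$ entries of the required right-hand side.
\end{proof}

\subsection{Consequences and comparison with earlier proofs}

If $\cX$ is $A$-invariant, then $R_X=0$. This gives the remaining part of
\cite[Conjecture 2.1]{ZK}.

\begin{corollary}
In Setting \ref{setting}, suppose that $A\cX\subset\cX$. Then
$|\la(\rho(X))-\la(\rho(Y))|$ is submajorized by each of the vectors
$s(P_\cX R_Y)/\cos\Theta$ and $s(P_{\cX+\cY}R_Y)\tan\Theta$.
\end{corollary}

We did not need the commutator inequality on which the proof in \cite{MSZ} rests, but the
same computation yields it.

\begin{theorem}[\cite{MSZ}]\label{thm:comm}
If $C,D\in\cH(k)$ and $T\in\cM_k(\C)$ is invertible, then
\[
|\la(C)-\la(D)|\prec_w s(T^{-1})\,s(CT-TD).
\]
\end{theorem}

\begin{proof}
The statement is unchanged when $(C,D,T)$ is replaced by $(U^*CU,V^*DV,U^*TV)$ with $U,V$
unitary. As before, we may thus assume that $T>0$ and $C-D=D_h$, with $|h|$ non-increasing.
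Then $E:=CT-TD$ equals $TD_h+(CT-TC)$, and $CT-TC$ is skew-adjoint. It follows that
$|h_i|\le(T^{-1})_{ii}\,|E_{ii}|$. Now apply Lemma \ref{lem:diag} with $(L,M,N)=(T^{-1},I,E)$,
and then Theorem \ref{thm:lidskii}.
\end{proof}

The following example explains why Lidskii's inequality appears in the proof.

\begin{example}
Given $C,D\in\cH(k)$, put
\[
A=\begin{pmatrix}C&D-C\\ D-C&C\end{pmatrix},\qquad
X=\begin{pmatrix}I\\0\end{pmatrix},\qquad
Y=\frac1{\sqrt2}\begin{pmatrix}I\\I\end{pmatrix}.
\]
All the principal angles equal $\pi/4$ and $\cX+\cY=\C^{2k}$. Moreover, $\rho(X)=C$,
$\rho(Y)=D$, $R_Y=0$, and $R_X$ has the blocks $0$ and $D-C$. The right-hand sides of
\eqref{eq:cos} and \eqref{eq:tan} are both equal to $s(C-D)$. So each of the two bounds contains
Theorem \ref{thm:lidskii}.
\end{example}

\begin{remark}[Relation to previous work]
The proof in \cite{MSZ} also makes $T$ positive and uses Lidskii's inequality. It then writes
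$H=C-D$ as $T^{-1/2}(T^{1/2}HT^{1/2})T^{-1/2}$ and combines four quoted results:
\begin{gather*}
s(FG)\prec_w s(F)\,s(G),\qquad
s(FG)\prec_w s(\re(GF))\ \text{ if $FG$ is self-adjoint},\\
s(\re F)\prec_w s(F),\qquad s(F+G)\prec_w s(F)+s(G),
\end{gather*}
where $\re F=(F+F^*)/2$. It also uses the rules for adding and multiplying submajorization
relations and, for \eqref{eq:tan}, it uses \cite[Lemma 4.1]{ZK}. None of these is used here.
The step that removes the weight $T$ becomes a division by the number $T_{ii}$, and the rest is
one rank count, which serves for both bounds.

Several of our ingredients have a history. The identity \eqref{eq:identity} is a variant of the
one in the proof of \cite[Theorem 4.1]{ZK}, and the factorizations used for \eqref{eq:tan} are
those behind \cite[Lemma 4.1]{ZK}. Bases with $X^*Y\ge0$ come from the direct rotation of Davis
and Kahan \cite{DK}, and are applied to Ritz values in \cite{MSZ2}. Bhatia, Davis and Kittaneh
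\cite{BDK} proved that $\gamma\,s(C-D)\prec_w s(CT-TD)$ when $T\ge\gamma I>0$. To the best of our
recollection, the device of testing on the eigenvectors of $C-D$ goes back to that work, and we
do not claim it as new. The point here is to keep the individual weights $T_{ii}$, rather than a
common lower bound $\gamma$, and to dominate their reciprocals by the diagonal of $T^{-1}$.
This is what retains all the principal angles.
\end{remark}

\section{Appendix}\label{sec:app}

The two facts proved here are standard in substance. Lemma \ref{lem:diag} could be deduced from
the classical inequalities of Fan and Horn (see \cite{Bhatia}), but a direct proof is short.
The decomposition used in it is familiar from proofs of von Neumann's trace inequality \cite{Gr};
see \cite{ZL} for a recent use in eigenvalue perturbation theory.

\begin{proof}[Proof of Lemma \ref{lem:diag}]
A contraction $K\in\cM_k(\C)$ satisfies $|K_{ii}|\le1$ and $\sum_i|K_{ii}|\le\rank K$. Indeed,
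after multiplying the rows by unimodular scalars, the sum is the trace of $K$, and $K$ has at most
$\rank K$ nonzero eigenvalues, all of modulus at most $1$. Consequently, if $L,M,N$ are
contractions of ranks $p,q,r$, the left side of \eqref{eq:diag} is at most $\min\{j,p,q,r\}$.

In general, take a singular value decomposition $L=\sum_{i=1}^k s_i(L)\,u_iv_i^*$ and rewrite it as
\[
L=\sum_{p=1}^k\alpha_pL_p,\qquad L_p=\sum_{i=1}^p u_iv_i^*,\qquad
\alpha_p=s_p(L)-s_{p+1}(L)\ge0,
\]
where $s_{k+1}(L)=0$. Each $L_p$ is a contraction of rank $p$. Write $M=\sum_q\beta_qM_q$ and
$N=\sum_r\gamma_rN_r$ in the same way. By the triangle inequality, the left side of
\eqref{eq:diag} is at most
\[
\sum_{p,q,r}\alpha_p\beta_q\gamma_r\min\{j,p,q,r\}
=\sum_{i=1}^j\ \sum_{p,q,r\ge i}\alpha_p\beta_q\gamma_r
=\sum_{i=1}^j s_i(L)\,s_i(M)\,s_i(N).\qedhere
\]
\end{proof}

The last proof is a version of the arguments in \cite{LM} and \cite[Section III.4]{Bhatia}.
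It relies on Weyl's monotonicity principle: if $F,G\in\cH(k)$ and $G-F$ is positive
semidefinite, then $\la_i(F)\le\la_i(G)$ for all $i$.

\begin{proof}[Proof of Theorem \ref{thm:lidskii}]
Fix $j\in\I_k$ and let $\tau=s_j(C-D)$. Truncating the eigenvalues of $C-D$ at $\pm\tau$ gives
$C-D=H_+-H_-+H_0$, where
\[
H_\pm\ge0,\qquad -\tau I\le H_0\le\tau I,\qquad
\tr H_++\tr H_-=\sum_{i=1}^j\big(s_i(C-D)-\tau\big).
\]
Pass from $D$ to $C$ by adding $H_+$, $-H_-$ and $H_0$ in turn. The first step lowers no
eigenvalue, so the absolute changes add up to $\tr H_+$. The second raises none, so they add up to
$\tr H_-$. The third moves each eigenvalue by at most $\tau$. Hence any $j$ entries of
$|\la(C)-\la(D)|$ have sum at most $\tr H_++\tr H_-+j\tau=\sum_{i=1}^j s_i(C-D)$.
\end{proof}

\end{document}
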